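\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Two}{\mathrm{TwoArm}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The cluster count of the GFF at criticality]{Limit theorems for the number of level-set clusters of the Gaussian free field at criticality}
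\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McAuley and Muirhead found the limiting law of the number of level-set clusters of the Gaussian free field in a large box of $\Z^d$ at non-critical levels, and asked what happens at the critical level. For $d \ge 4$ we prove that the limit is Gaussian at every level, with a rate of convergence that is uniform over bounded sets of levels. For all $d \ge 3$ we prove that the cluster density is twice continuously differentiable through the phase transition. For $d=3$ we show that the critical limit is Gaussian if the first derivative of the density is non-zero, and is a Hermite distribution of order two if the first derivative vanishes and the second does not. The case that $d=3$ and both derivatives vanish at criticality, which is believed not to occur, is left open.

The proof uses no decay of one-arm probabilities. It rests on a polynomial local uniqueness estimate for large clusters, which we establish at every level.
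\end{abstract}

\maketitle

\section{Introduction}

Let $d \ge 3$, and let $f$ be the \textit{Gaussian free field} (GFF) on $\Z^d$: the centred Gaussian field whose covariance $\E[f(x)f(y)] = G(x-y)$ is the expected number of visits to $y$ of a simple random walk started at $x$. Since $G(x)$ is of order $|x|^{2-d}$, the correlations are not summable in any dimension.

\smallskip
For $\ell \in \R$, a \textit{level-set cluster} is a nearest-neighbour component of $\{f>\ell\}$ or of $\{f<\ell\}$. There is a \textit{critical level} $\ell_c \in (0,\infty)$ such that $\{f > \ell\}$ percolates for $\ell < \ell_c$ and does not for $\ell > \ell_c$ \cite{blm87,rs13,dpr18}. Away from $\pm \ell_c$ the diameter of a finite cluster has a stretched-exponential tail \cite{dgrs23}. At $\pm\ell_c$ one expects clusters on all scales, and far less is known.

\smallskip
Write $\Lambda_R = [-R,R]^d \cap \Z^d$, and $\partial D$ for the set of sites of $D$ with a neighbour outside $D$. The \textit{cluster count} $N_R(\ell)$ is the number of level-set clusters contained in $\Lambda_R \setminus \partial\Lambda_R = \Lambda_{R-1}$. By the ergodic theorem (see \cite[Proposition 4.3]{mm25}), the \textit{cluster density}
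\begin{equation}\label{e:lln}
\mu(\ell) = \lim_{R \to \infty} \E[N_R(\ell)]/|\Lambda_R|
\end{equation}
exists. We are interested in the normalised count
\[ \widetilde N_R(\ell) = \frac{N_R(\ell) - \E[N_R(\ell)]}{\sqrt{\Var[N_R(\ell)]}} . \]
McAuley and Muirhead \cite[Theorems 1.1 and 1.2]{mm25} proved that for $\ell \neq \pm \ell_c$ it is asymptotically Gaussian, unless $d=3$ and $\mu'(\ell) = 0 \neq \mu''(\ell)$, in which case the limit is a Hermite distribution of order two. They asked for the limit at $\ell_c$ \cite[Questions 1.3]{mm25}. We answer this question completely for $d \ge 4$, and for $d=3$ unless $\ell_c$ is a degenerate critical point of $\mu$.

\subsection{Limit theorems at all levels}
Let $Z$ be a standard Gaussian variable, and let $d_W(X,Y)$ be the Wasserstein distance, that is, the supremum of $|\E[\phi(X)] - \E[\phi(Y)]|$ over $1$-Lipschitz functions $\phi$.

\begin{theorem}\label{t:clt}
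Let $d \ge 4$. Then $\widetilde N_R(\ell) \Rightarrow Z$ for every $\ell \in \R$, and in particular for $\ell = \pm\ell_c$. Moreover, for every $\ell_0>0$ there exist $c,C>0$ such that, for all $R \ge 2$,
\[ \sup_{|\ell| \le \ell_0} d_W\big(\widetilde N_R(\ell), Z\big) \le \begin{cases} C (\log R)^{-1/2} & \text{if } d = 4, \\ C R^{-c} & \text{if } d \ge 5. \end{cases} \]
\end{theorem}

The theorems in \cite{mm25} are qualitative, so the rate improves on them at non-critical levels too.

In dimension three the limit depends on the derivatives of $\mu$. This function is analytic away from $\pm\ell_c$ \cite{ps22} and is $C^1$ on $\R$ \cite[Proposition 4.1]{mm25}. We show in Proposition \ref{p:mu} that it is $C^2$ on $\R$ for every $d \ge 3$, so that $\mu''(\ell_c)$ is defined. For finite $D \subset \Z^d$ put
\[ H_1(D) = \sum_{x \in D} f(x), \qquad H_2(D) = \sum_{x \in D} \big(f(x)^2 - G(0)\big) . \]
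If $d=3$, then $H_2(\Lambda_R)/\Var[H_2(\Lambda_R)]^{1/2}$ converges in law to a non-Gaussian variable $Z'$ \cite{dm79}. Its law is the order-$2$ Hermite distribution that appears in \cite{mm25}.

\begin{theorem}\label{t:three}
Let $d=3$ and $\ell \in \R$, possibly $\ell = \pm \ell_c$. Then as $R \to \infty$,
\[ \widetilde N_R(\ell) \quad \Longrightarrow \quad \begin{cases} Z & \text{if } \mu'(\ell) \neq 0, \\ \mathrm{sgn}(\mu''(\ell))\, Z' & \text{if } \mu'(\ell) = 0 \text{ and } \mu''(\ell) \neq 0 . \end{cases} \]
\end{theorem}

(The sign in front of $Z'$ is not displayed in \cite{mm25}.) At non-critical levels with $\mu' = \mu'' = 0$ the limit is Gaussian by \cite{mm25}. Thus the limiting law is now known for every $d$ and $\ell$, with one possible exception:
\begin{equation}\label{e:exception}
d=3, \qquad \ell = \pm\ell_c, \qquad \mu'(\ell_c) = \mu''(\ell_c) = 0 .
\end{equation}
It is expected in \cite{mm25} that $\mu$ has no degenerate critical points at all. We can neither exclude \eqref{e:exception} nor identify the limit in that case.

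\subsection{Size of the fluctuations}
Theorem \ref{t:three} comes from the following expansion, which holds in all dimensions.

\begin{theorem}\label{t:exp}
Let $d \ge 3$ and $\ell_0>0$. There exist $\eta \in (0,1)$ and $C>0$ such that, for all $|\ell| \le \ell_0$ and $R \ge 1$,
\[ \Var\Big[ N_R(\ell) + \mu'(\ell) H_1(\Lambda_R) - \tfrac12 \mu''(\ell) H_2(\Lambda_R) \Big] \le C R^{d+1-\eta} . \]
\end{theorem}

Define $\beta_{d,1} > 0$ by $\sum_{x,y \in \Lambda_R} G(x-y) \sim \beta_{d,1} R^{d+2}$ and, for $d=3$, define $\beta_{3,2}>0$ by $\sum_{x,y \in \Lambda_R} G(x-y)^2 \sim \beta_{3,2} R^4$.

\begin{theorem}\label{t:var}
Let $d \ge 3$ and $\ell \in \R$.
\begin{enumerate}
\item If $\mu'(\ell) \neq 0$, then $\Var[N_R(\ell)] \sim \beta_{d,1}\, \mu'(\ell)^2 R^{d+2}$.
\item If $d=3$ and $\mu'(\ell) = 0 \neq \mu''(\ell)$, then $\Var[N_R(\ell)] \sim \frac12 \beta_{3,2}\, \mu''(\ell)^2 R^4$.
\item In all other cases $cR^d \le \Var[N_R(\ell)] \le CR^{d+1-\eta}$ for some $c,C,\eta>0$.
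\end{enumerate}
\end{theorem}

At $\ell_c$ it was known that the order of the variance is between $R^d$ and $R^{d+2}$, and that the lower bound in (1) holds \cite[Theorem 1.6]{mm25}. Item (1) shows that this lower bound is asymptotically tight, which answers the second of \cite[Questions 1.7]{mm25}. Items (2) and (3) show that the vanishing of $\mu'$ suppresses the fluctuations at the critical level as well.

\subsection{Related work}
For Bernoulli percolation, the central limit theorem for the number of clusters was obtained off criticality in \cite{cg84} and at all parameters in \cite{pen01,zha01}. For smooth Gaussian fields with fast decay of correlations it was proved in \cite{bmm24}. McAuley \cite{mca26} recently weakened the hypothesis to integrability of the covariance, and gave rates under additional assumptions that include arm decay. Integrability fails for the GFF, and the closest work to ours remains \cite{mm25}. We follow that paper in separating the lowest Wiener chaoses from the rest, in identifying their total weights with derivatives of $\mu$, and in exploiting an i.i.d.\ component of the field. Its control of large clusters comes from \cite{dgrs23}, which is why the critical level is excluded there.

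\smallskip
Our control of large clusters descends from the uniqueness proof of Aizenman, Kesten and Newman \cite{akn87}, as simplified in \cite{ggr88}; the link with the second derivative of the cluster density already appears in \cite{akn87}. Cerf \cite{cer15} deduced from that argument a polynomial bound on two arms from a box in Bernoulli percolation; see also \cite{dkt20}. For dependent models, \cite{div16} gives a logarithmic two-arm bound under finite-energy and strong FKG hypotheses, Hutchcroft \cite{hut20} runs the argument of \cite{akn87} in a random environment, and Pei \cite{pei26} adapts Cerf's argument to the FK-Ising model. Applying the Cameron--Martin formula to one cluster of the GFF at a time, at a cost governed by its capacity, is an idea used by Panagiotis and Severo \cite{ps22}.

\subsection{Strategy of the proof}
We assign each finite cluster to the smallest dyadic cube containing it, and let $X_B$ be the number of clusters assigned to a cube $B$ of side $L$. The main estimate (Proposition \ref{p:block}) is that, after its mean and first chaos are removed, $X_B$ has variance $O(L^{\max\{d,4\}-\eta})$. In dimension $d \ge 4$ this is polynomially smaller than the volume of $B$, so large clusters matter only through the first chaos, which is exactly Gaussian.

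\subsubsection*{Local uniqueness}
Let $U(r,L)$ be the event that $\{f>\ell\} \cap \Lambda_L$ has two distinct components which meet both $\Lambda_r$ and $\partial \Lambda_L$. The percolation input is the following.

\begin{theorem}\label{t:unique}
Let $d \ge 3$ and $\ell_0>0$. There exist $c,C>0$ such that $\P[U(r,L)] \le C r^C L^{-c}$ for all $|\ell| \le \ell_0$ and $1 \le r \le L$.
\end{theorem}

Cerf's proof explores one cluster and uses that the rest of the configuration is unaffected. This fails for the GFF. We instead condition outside a mesoscopic box, and combine the FKG inequality with a Poincar\'e inequality inside it.

\subsubsection*{The Hessian of the smoothed count}
We split off from $f$ a massive free field with correlation length $r = L^\eps$, and average $X_B$ over it. This changes $X_B$ little, because pivotal sites are rare. Up to a logarithm, the second derivative of the average in a direction $h$ is at most the sum, over the clusters counted by $X_B$, of the energy of $h$ in the $r$-neighbourhood of the cluster. By Theorem \ref{t:unique} these neighbourhoods seldom overlap, and we gain a factor $r^{-2}$ for slowly varying $h$. This gain is what allows us to treat $d=4$, where $G$ is not square-summable.

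\subsubsection*{Summing over cubes}
Once suitable multiples of $H_1(B)$ and $H_2(B)$ are subtracted, the variables $X_B$ of a given scale are nearly orthogonal. Summing over scales gives Theorem \ref{t:exp}, and reduces Theorem \ref{t:clt} to a normal approximation for a sum of local terms.

\subsection{Discussion and extensions}
All proofs apply unchanged to the number of components of $\{f>\ell\}$ alone, or of $\{f<\ell\}$ alone, with $\mu$ replaced by the corresponding density.

The exponent $\eta$ is small, and this is the reason for the two gaps in our results. In case \eqref{e:exception} the variance might be as small as $R^3$, while we bound the contribution of macroscopic clusters only by $R^{4-\eta}$. If $d \ge 4$ and $\mu'(\ell_c)=0$, we do not find the exact order of the variance, because we bound the variance of the first chaos only by $R^{d+1-\eta}$. The second gap does not affect the limiting law.

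\begin{question}
Can the error in Theorem \ref{t:exp} be reduced to $R^{d+o(1)}$ at $\ell = \ell_c$?
\end{question}

\subsection{Outline of the paper}
Section \ref{s:gauss} contains two Gaussian estimates for level-set functionals. Section \ref{s:unique} proves Theorem \ref{t:unique}, and Section \ref{s:block} bounds the contribution of one dyadic cube. Section \ref{s:mu} deduces the regularity of $\mu$, and Section \ref{s:main} proves the remaining theorems. Appendix \ref{a:cubes} collects the near-orthogonality estimates.

\section{Gaussian estimates for level-set functionals}\label{s:gauss}

From now on we fix $d \ge 3$ and $\ell_0>0$, and assume $|\ell| \le \ell_0$. The positive constants $c$ and $C$, which may also occur as exponents, depend only on $d$ and $\ell_0$ and may change from line to line. We write $\|Y\|$ for the $L^2(\P)$ norm, $\langle \nu,h\rangle = \sum_x \nu(x)h(x)$, $d_\infty$ for the sup-distance, and $\varphi$ for the standard Gaussian density. Boxes are always intersected with $\Z^d$.

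\subsection{Preliminaries: the free field and its chaos expansion}
Let $\mathsf P$ be the transition operator of the simple random walk and $\Delta = I - \mathsf P$, so that $G = \Delta^{-1}$. Since $0 \le \Delta \le 2I$, we have $G \ge \frac12 I$ as quadratic forms. Let $\nabla_i h(x) = h(x+e_i)-h(x)$. The expansion $G(x) = c_d|x|^{2-d} + O(|x|^{-d})$ \cite[Theorem 4.3.1]{ll10} gives
\begin{equation}\label{e:green}
|\nabla^j G(x)| \le C(1+|x|)^{2-d-j}, \qquad j=0,1,2.
\end{equation}
The \textit{Markov property} says that, given its values off a finite set $V$, the field on $V$ is the harmonic extension of these values plus an independent centred Gaussian vector whose covariance is the Green's function killed outside $V$. For $V = \Lambda_s$ the eigenvalues of this covariance lie in $[\frac12, Cs^2]$. Gaussian vectors with non-negative covariances satisfy the FKG inequality \cite{pit82}; this covers both $f$ and the conditioned field. We also use the Gaussian Poincar\'e inequality: $\Var[F(u)] \le \|\Cov[u]\|_\op \sum_x \E[(\partial_x F(u))^2]$ for a Gaussian vector $u$.

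Let $\HH$ be the completion of the finitely supported functions under
\[ \|h\|_\HH^2 = \langle h,\Delta h\rangle = \frac{1}{2d}\sum_x |\nabla h(x)|^2 . \]
The Sobolev inequality reads $\|h\|_{\ell^{2d/(d-2)}} \le C\|h\|_\HH$. For finitely supported $\nu$ we have $\langle G\nu,h\rangle_\HH = \langle \nu,h\rangle$, and $G\nu \mapsto \langle \nu,f\rangle$ extends to an isometry of $\HH$ into $L^2(\P)$. Let $I_m$ be the associated multiple integrals, $Q_m$ the projection onto the $m$-th Wiener chaos, and $Q_{\ge m} = \sum_{j \ge m} Q_j$; see \cite{jan97,np12}.

For finite $V$ let $\HH(V) = \{G\nu : \mathrm{supp}\, \nu \subset V\}$. If $Y \in L^2(\P)$ is a function of $f|_V$, then $Q_m Y = I_m(\psi_m)$ for a symmetric $\psi_m \in \HH(V)^{\otimes m}$, and $\|Q_mY\|^2 = m!\|\psi_m\|^2$. It follows that if $Y'$ is a function of $f|_{V'}$, and $\varrho$ is the largest inner product between unit vectors of $\HH(V)$ and $\HH(V')$, then
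\begin{equation}\label{e:geb}
\big|\E[Q_{\ge m}Y \cdot Q_{\ge m} Y']\big| \le \varrho^m \|Y\| \|Y'\| .
\end{equation}
By the Cameron--Martin formula,
\begin{equation}\label{e:cm}
\E[Y(f+h)] = \sum_{m \ge 0} \langle \psi_m, h^{\otimes m}\rangle_{\HH^{\otimes m}}, \qquad h \in \HH .
\end{equation}
If $h=1$ on $V$, we call $\langle \psi_m,h^{\otimes m}\rangle$ the \textit{mass} of $Q_mY$. It is the coefficient of $t^m$ in $\E[Y(f+t)]$, so it does not depend on the choice of $h$. For example, $H_1(D)$ and $H_2(D)$ have mass $|D|$.

\subsection{A Poincar\'e inequality}
For a function $\Xi$ on the subsets of a finite set $V$, write $d_x\Xi(E) = \Xi(E \cup \{x\}) - \Xi(E \setminus\{x\})$.

\begin{lemma}\label{l:poincare}
Let $g$ be a Gaussian vector on $V$, with any mean, whose covariance has eigenvalues in $[\frac14,\kappa]$. Then
\[ \Var\big[\Xi(\{g>\ell\})\big] \le 2\kappa \sum_{x \in V} \E\big[ d_x\Xi(\{g>\ell\})^2 \big] . \]
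Moreover, the partial derivative of $v \mapsto \E[\Xi(\{g+v>\ell\})]$ in $v(x)$ is bounded by $\max_E |d_x \Xi(E)|$.
\end{lemma}

\begin{proof}
Write $g = \xi/2+u$, with $\xi$ a standard Gaussian vector and $u$ an independent Gaussian vector. Given $u$ the events $\{g(x)>\ell\}$ are independent, so the Efron--Stein inequality gives $\Var[\Xi \,|\, u] \le \frac14 \sum_x \E[(d_x\Xi)^2 \,|\, u]$. The function $F(u) = \E[\Xi \,|\, u]$ satisfies
\[ \partial_x F(u) = 2\varphi\big(2(\ell-u(x))\big)\, \E[d_x \Xi \,|\, u] , \]
and $2\varphi \le 1$. This gives the second claim. It also gives $\Var[F(u)] \le \kappa\sum_x \E[(d_x\Xi)^2]$ by the Gaussian Poincar\'e inequality, and hence the first.
\end{proof}

\subsection{Derivatives of an expected cluster count}
Let $V \subset \Z^d$ be finite, and let $g$ be a centred non-degenerate Gaussian vector on $V$ with covariance $\Sigma$. For $A \subset V$, let $\bar A$ consist of $A$ and its neighbours in $V$, and let $\Sigma_{\bar A}$ be the covariance of $g|_{\bar A}$. For $h \in \R^V$ define
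\[ S_A(h) = \big\langle h|_{\bar A}, \Sigma_{\bar A}^{-1} g|_{\bar A} \big\rangle, \qquad T_A(h) = \big\langle h|_{\bar A}, \Sigma_{\bar A}^{-1} h|_{\bar A} \big\rangle . \]
Then
\begin{equation}\label{e:variational}
T_A(h) = \sup \big\{ 2\langle \nu,h\rangle - \langle \nu,\Sigma\nu\rangle : \mathrm{supp}\,\nu \subset \bar A \big\} \le T_V(h) .
\end{equation}
Fix a family $\mathcal A$ of non-empty subsets of $V$. For deterministic $u \in \R^V$, let $\mathcal C$ be the set of components of $\{x \in V: g(x)+u(x)>\ell\}$ that belong to $\mathcal A$, and let $F(u) = \E|\mathcal C|$.

The next lemma is a Gaussian form of the fluctuation estimate of \cite{akn87}. We prove it by the method of mixtures (see \cite{pkl04}).

\begin{lemma}\label{l:score}
The derivatives of $F$ in the direction $h$ are
\[ \partial_h F(u) = \E\sum_{A \in \mathcal C} S_A(h), \qquad \partial_h^2 F(u) = \E \sum_{A \in \mathcal C} \big(S_A(h)^2 - T_A(h)\big) . \]
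Moreover, for every $p \ge 2$,
\[ \E\sum_{A \in \mathcal C} S_A(h)^2 \le 9 (\log p) \Big( \E\sum_{A \in \mathcal C} T_A(h) + \frac{|V|}{p}\, T_V(h) \Big) . \]
\end{lemma}

\begin{proof}
Assume $h \neq 0$ and drop it from the notation. The event $\{A \in \mathcal C\}$ depends only on $(g+u)|_{\bar A}$. Hence its probability with $u+th$ in place of $u$ is
\begin{equation}\label{e:shift}
\E\big[ \id_{A \in \mathcal C}\, e^{tS_A - t^2T_A/2} \big] .
\end{equation}
Summing over $A$ and differentiating in $t$ gives the two identities.

There are never more than $|V|$ components, so the sum of \eqref{e:shift} over $A$ is at most $|V|$ for every $t$. Put $v = T_V/p$ and $Y_A = S_A^2/(T_A+v)$, and average over $t \sim \mathcal N(0,1/v)$. The exponential in \eqref{e:shift} averages to $(1+T_A/v)^{-1/2}e^{Y_A/2}$. Since $T_A \le pv$, we get
\[ \E\sum_{A \in \mathcal C} e^{Y_A/2} \le \sqrt{1+p}\,|V| \le p|V| . \]
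The inequality $y \le 2e^{y/2}$ with $y = Y_A - 4\log p$ shows that
\[ S_A^2 \le 4(\log p)(T_A+v) + 2(p+1)p^{-2}\, v\, e^{Y_A/2} . \]
Therefore $\E\sum S_A^2 \le 4(\log p)\,\E \sum T_A + (4\log p + 3)|V|v$, which suffices.
\end{proof}

\section{Local uniqueness at all levels}\label{s:unique}

In this section we prove Theorem \ref{t:unique}. We write $E = \{f>\ell\}$, and $\leftrightarrow$ for connection by a path in $E$, endpoints included.

\subsection{Two arms from a point}
Let $\Two_L$ be the event that $(E \cap \Lambda_L)\setminus\{0\}$ has two distinct components, each containing a neighbour of $0$ and a site of $\partial\Lambda_L$. These events decrease in $L$. We write $\Two_L(x)$ for the translate centred at $x$. The following proof is the argument of \cite{akn87,ggr88}, run in a random environment as in \cite{hut20,pei26}.

\begin{proposition}\label{p:twoarm}
For all $L \ge 1$, $\P[\Two_L] \le CL^{-c}$.
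\end{proposition}

\begin{proof}
Let $L \ge 2$. Write $f = \xi/2+u$, with $\xi$ an i.i.d.\ standard Gaussian field and $u$ an independent stationary Gaussian field. Conditionally on $u$ we apply Lemma \ref{l:score} with $V = \Lambda_{2L}$, $g = \xi/2$, $h = \frac12\id_{\Lambda_L}$, $p = |V|$, and $\mathcal A$ the family of sets meeting $\partial V$. Then $S_A = \sum_{x \in \bar A \cap \Lambda_L}\xi(x)$ and $T_A = |\bar A \cap \Lambda_L|$. The number $k_x$ of $A \in \mathcal C$ with $x \in \bar A$ is at most $2d$, and $|\mathcal C| \le |\partial V|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:akn}
\Big| \sum_{x \in \Lambda_L} \E[k_x\xi(x)] \Big| = \Big| \E\sum_{A \in \mathcal C} S_A \Big| \le CL^{d-1/2}\sqrt{\log L} .
\end{equation}
For $x \in \Lambda_L$, let $j_x$ be the number of components of $(E \cap V)\setminus\{x\}$ that contain a neighbour of $x$ and meet $\partial V$. Then
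\[ k_x = \min\{j_x,1\} + (j_x-1)_+ \id_{x \notin E} , \]
and $j_x$ is independent of $\xi(x)$ given $u$. Hence $\E[k_x\xi(x)] = -\E[w_x (j_x-1)_+]$, where $w_x = \varphi(2(\ell-u(x)))$. Since $V \subset x+\Lambda_{3L}$, the event $\Two_{3L}(x)$ implies $j_x \ge 2$. By \eqref{e:akn} and stationarity, $\E[w_0 \id_{\Two_{3L}}] \le CL^{-1/2}\sqrt{\log L}$. Thus
\[ \P[\Two_{3L}] \le CL^{-1/4}\sqrt{\log L} + \P[w_0 \le L^{-1/4}] , \]
and the last term is at most $CL^{-c}$ because $u(0)$ is Gaussian.
\end{proof}

\subsection{Two arms from a box}
We first bound connection probabilities from below, using a reflection argument as in \cite{cer15}.

\begin{lemma}\label{l:twopoint}
Let $r \ge 1$, $\theta = \P[0 \leftrightarrow \partial\Lambda_r]$ and $\tau = (\theta/|\Lambda_r|)^{3d+1}$. Let $s \ge 4r$, and let $\mathcal F$ be the $\sigma$-algebra generated by $f$ outside $\Lambda_s$. Then for all $x,y \in \Lambda_r$,
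\[ \P\Big[ \, \P[x \leftrightarrow y \text{ in } \Lambda_{2r} \,|\, \mathcal F] < \tau/2 \, \Big] \le C\tau^{-2} r^{2d} s^{-1} . \]
\end{lemma}

\begin{proof}
Put $q = \theta/|\Lambda_r|$. For $1 \le k \le r$, a union bound and lattice symmetry give a site $z \in \partial \Lambda_k$ with $z_1=k$ and $\P[0 \leftrightarrow z \text{ in }\Lambda_k] \ge q$. Reflecting in the hyperplane $\{z_1=k\}$ and using FKG, we see that $0$ and $2ke_1$ are connected in $\Lambda_k \cup (2ke_1+\Lambda_k)$ with probability at least $q^2$. Also $\P[0 \in E] \ge q$. We can move from $x$ to $y$ within $\Lambda_r$ using, in each coordinate direction, at most one jump of even length and one unit step. So FKG gives $\P[x \leftrightarrow y \text{ in }\Lambda_{2r}] \ge q^{3d+1} = \tau$.

By the Markov property and Lemma \ref{l:poincare}, the conditional probability is a function of $\phi = \E[f|_{\Lambda_{2r}} \,|\, \mathcal F]$ with partial derivatives bounded by $1$. For $z \in \Lambda_{2r}$, the variance of $\phi(z)$ is the mean of $G(\cdot - z)$ at the point where a random walk from $z$ exits $\Lambda_s$. This is at most $Cs^{2-d} \le C/s$, so $\|\Cov[\phi]\|_\op \le Cr^d/s$. By the Gaussian Poincar\'e inequality the conditional probability has variance at most $Cr^{2d}/s$, and Chebyshev's inequality concludes the proof.
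\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
Let $c_1 \le 1$ be an exponent for which Proposition \ref{p:twoarm} holds, and put $\delta = c_1/(3d+3)$ and $s = \lfloor L^\delta \rfloor$. We may assume that $4r \le s \le L/2$, since otherwise $rL^{-\delta}$ is bounded below and there is nothing to prove. Take $\theta$, $\tau$ and $\mathcal F$ from Lemma \ref{l:twopoint}, and write $\P_{\mathcal F}$ for the conditional probability.

Fix $x,y \in \Lambda_r$. Let $U_{xy}$ be the event that $x$ and $y$ lie in distinct components of $E \cap \Lambda_L$, both meeting $\partial\Lambda_L$. Let $A_1,\dots,A_m$ be the components of $E \cap (\Lambda_L\setminus\Lambda_s)$ that meet both $\Lambda_{s+1}$ and $\partial\Lambda_L$. They are $\mathcal F$-measurable, and $m \le Cs^d$. For $i \neq j$ consider the events
\[ \mathcal I_{ij} = \{x \leftrightarrow A_i \text{ and } y \leftrightarrow A_j \text{ in } \Lambda_L\}, \qquad \mathcal J_{ij} = \{A_i \leftrightarrow A_j \text{ in }\Lambda_L\} , \]
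which are increasing in $f|_{\Lambda_s}$. Following paths from $x$ and $y$ to $\partial \Lambda_L$ after their last visits to $\Lambda_s$ shows that $U_{xy} \subset \bigcup_{i \neq j} (\mathcal I_{ij}\setminus \mathcal J_{ij})$.

Suppose that $\P_{\mathcal F}[x \leftrightarrow y \text{ in } \Lambda_{2r}] \ge \tau/2$, and let $p = \P_{\mathcal F}[\mathcal J_{ij}]$. By FKG, $p \ge \frac{\tau}{2}\P_{\mathcal F}[\mathcal I_{ij}]$. Together with Lemma \ref{l:poincare} for the conditioned field, this gives
\[ \P_{\mathcal F}[\mathcal I_{ij}\setminus\mathcal J_{ij}] \le \min\Big\{\frac{2p}{\tau}, 1-p\Big\} \le \frac{4}{\tau}\,p(1-p) \le \frac{Cs^2}{\tau}\sum_{z \in \Lambda_s} \P_{\mathcal F}\big[ d_z \id_{\mathcal J_{ij}} \neq 0 \big] . \]
If $d_z\id_{\mathcal J_{ij}} \neq 0$, then $A_i$ and $A_j$ lie in distinct components of $(E \cap \Lambda_L)\setminus\{z\}$, each containing a neighbour of $z$. Both meet $\partial \Lambda_L$, so $\Two_{L-s}(z)$ occurs. We sum over $i,j$, take expectations, and apply Lemma \ref{l:twopoint} and Proposition \ref{p:twoarm}:
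\[ \P[U_{xy}] \le C\tau^{-2}r^{2d}s^{-1} + C\tau^{-1}s^{3d+2}L^{-c_1} \le C\tau^{-2}r^{2d}L^{-\delta} . \]
Summing over $x,y$ gives $\P[U(r,L)] \le Cr^C\theta^{-(6d+2)}L^{-\delta}$. On the other hand $\P[U(r,L)] \le |\Lambda_r|\theta$, since $L \ge 2r$. Multiplying the first bound by the $(6d+2)$-th power of the second eliminates $\theta$, and yields $\P[U(r,L)]^{6d+3} \le Cr^CL^{-\delta}$.
\end{proof}

\section{Bounding the contribution of a single scale}\label{s:block}

For finite $D \subset \Z^d$, let $N(D)$ be the number of level-set clusters contained in $D$, so that $N_R(\ell) = N(\Lambda_{R-1})$. For $k \ge 0$ and $L = 2^k$, let $\DD_k$ be the set of cubes $Lz+[0,L)^d$, $z \in \Z^d$. The \textit{children} of $B \in \DD_k$ are the cubes of $\DD_{k-1}$ inside $B$; there are none if $k=0$. For a cube $B$ let $B^+ = B+\Lambda_1$. If $D$ is a rectangle, that is, a product of intervals, define
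\[ X_{B,D} = N(B \cap D) - \sum_{B' \text{ child of } B} N(B' \cap D) . \]
This is the number of clusters contained in $B \cap D$ but in no child of $B$. It is a function of $f|_{B^+}$.

\begin{proposition}\label{p:block}
There exists $\eta \in (0,1)$ such that, for all $k \ge 0$, $B \in \DD_k$ and rectangles $D$, the variable $X = X_{B,D}$ satisfies
\begin{equation}\label{e:block1}
\|Q_1X\|^2 \le CL^{d+1-\eta}, \qquad \|Q_{\ge 2}X\|^2 \le CL^{\max\{d,4\}-\eta}
\end{equation}
and
\begin{equation}\label{e:block2}
\big|\partial_\ell \E[X]\big| \le CL^{d-1/2-\eta}, \qquad \big|\partial_\ell^2 \E[X]\big| \le CL^{d-\eta} .
\end{equation}
\end{proposition}

\begin{proof}
Since $0 \le X \le L^d$, applying \eqref{e:cm} with $h = t\id_{B^+}$ shows that $\E[X]$ is smooth in $\ell$, and that
\begin{equation}\label{e:crude}
\big|\partial_\ell^m\E[X]\big| \le CL^{3d}, \qquad m \le 3 .
\end{equation}
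So we may assume that $L$ is large. By the symmetry $(f,\ell) \mapsto (-f,-\ell)$ it is enough to count components of $E = \{f>\ell\}$. For the rest of this proof, $N$ and $X$ count only these.

Put $\rho = \lfloor \sqrt L\rfloor$ and $r = \lfloor L^\eps\rfloor$, where $\eps>0$ is a small constant. Let $\mathcal W = \bigcup_{B'}\partial(B' \cap D)$, the union being over the children of $B$. Every cluster counted by $X$ meets $\mathcal W$, so $X \le CL^{d-1}$. Call a site $x$ \textit{distant} if $d_\infty(x,\mathcal W)>\rho$. All but $C\rho L^{d-1}$ sites of $\Z^d$ are distant. Let $\tilde B$ be the cube of side $3L$ concentric with $B$.

\smallskip
\noindent\textbf{Step 1: Pivotal sites are rare.} We claim that
\begin{equation}\label{e:piv}
\sum_{x \in B^+}\E[(d_xX)^2] \le CL^{d-c} ,
\end{equation}
with $c$ independent of $\eps$. As $|d_xX| \le C$, it suffices by Proposition \ref{p:twoarm} to show that $d_xX=0$ whenever $x$ is distant and $\Two_\rho(x)$ fails.

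For distant $x$, the box $x+\Lambda_\rho$ is either disjoint from $B \cap D$, in which case $d_xX=0$, or contained in $B' \cap D$ for one child $B'$. In the latter case $d_xX = d_xN(B \cap D) - d_xN(B' \cap D)$. Consider the $m$ components of $(E \cap (x+\Lambda_\rho))\setminus\{x\}$ that contain a neighbour of $x$, and let $D' \supset x+\Lambda_\rho$. If none of them meets $x+\partial\Lambda_\rho$, then adding $x$ replaces $m$ clusters inside $D'$ by one. If exactly one does, then adding $x$ attaches $m-1$ clusters inside $D'$ to a further cluster, without changing whether that cluster is contained in $D'$. In both cases $d_xN(D') = 1-m$, whatever $D'$ is. Hence $d_xX=0$.

\smallskip
\noindent\textbf{Step 2: Neighbourhoods of clusters seldom overlap.} Let $n_x$ be the number of clusters counted by $X$ that meet $x+\Lambda_{r+1}$. Then $n_x \le Cr^d$, and $n_x=0$ outside $\tilde B$. If $x$ is distant and $n_x \ge 2$, then the translate of $U(r+1,\rho)$ by $x$ occurs. By Theorem \ref{t:unique},
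\begin{equation}\label{e:overlap}
\sum_x \E[n_x^d] \le CL^d + Cr^{d^2}\big( \rho L^{d-1} + L^d r^C\rho^{-c} \big) \le CL^d
\end{equation}
if $\eps$ is small enough.

\smallskip
\noindent\textbf{Step 3: Averaging over a massive field.} Let $\lambda = r^{-2}$, and put
\[ G_\lambda = (\lambda I+\Delta)^{-1} = \sum_{j \ge 0}(1+\lambda)^{-j-1}\mathsf P^j, \qquad K = G-G_\lambda . \]
Then $0 \le K \le G$ pointwise, and $K$ has the positive Fourier transform $\hat K = \lambda/(\hat\Delta(\lambda+\hat\Delta))$, where $\hat\Delta(\omega) = 1-\frac1d\sum_i\cos\omega_i$. We may therefore write $f = g+u$ for independent centred Gaussian fields with covariances $G_\lambda$ and $K$. Let $F(u) = \E[X \,|\, u]$. The spectrum of $G_\lambda$ lies in $[\frac13,r^2]$, so Lemma \ref{l:poincare} and \eqref{e:piv} give, for small $\eps$,
\begin{equation}\label{e:smooth}
\|X-F(u)\|^2 \le Cr^2L^{d-c} \le Cr^{-2}L^d .
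\end{equation}

\smallskip
\noindent\textbf{Step 4: The derivatives of $F$.} We are in the setting of Lemma \ref{l:score}, with $V = B^+$ and $\mathcal A$ the family of subsets of $B \cap D$ not contained in a child. For $A \in \mathcal A$ let $\chi = (1-d_\infty(\cdot,\bar A)/r)_+$. If $h:\Z^d \to \R$ and $\nu$ is supported on $\bar A$, then
\[ 2\langle\nu,h\rangle - \langle\nu,G_\lambda\nu\rangle = 2\langle\nu,\chi h\rangle - \langle\nu,G_\lambda\nu\rangle \le \langle \chi h,(\lambda I+\Delta)\chi h\rangle . \]
By \eqref{e:variational}, and since $|\nabla_i\chi| \le 1/r$,
\[ T_A(h) \le C\sum_{x : d_\infty(x,A) \le r+1}\big( |\nabla h(x)|^2 + r^{-2}h(x)^2 \big) . \]
Also $T_V(h) \le 3\sum_{x \in V}h(x)^2$. Define the random quadratic form
\[ \mathcal B(h) = \sum_{x \in \tilde B} b_x\big( |\nabla h(x)|^2 + r^{-2}h(x)^2 \big), \qquad b_x = 1+\E[n_x \,|\, u] . \]
Then $\E[\sum_{A \in \mathcal C}T_A(h) \,|\, u] \le C\mathcal B(h)$. We apply Lemma \ref{l:score} with $p = r^2|V|$. For the first derivative we also use the Cauchy--Schwarz inequality and $|\mathcal C| \le CL^{d-1}$. The result is that, for every $u$ and $h$,
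\begin{equation}\label{e:derivs}
|\partial_hF(u)|^2 \le CL^{d-1}(\log L)\,\mathcal B(h), \qquad |\partial_h^2F(u)| \le C(\log L)\,\mathcal B(h) .
\end{equation}
By \eqref{e:overlap} and Jensen's inequality,
\begin{equation}\label{e:b}
1 \le b_x \le Cr^d \qquad\text{and}\qquad \sum_{x \in \tilde B}\E[b_x^d] \le CL^d .
\end{equation}
For $h \equiv 1$ we have $\E[\mathcal B(h)] \le Cr^{-2}L^d$, so \eqref{e:derivs} gives \eqref{e:block2} with $\eta = \eps/2$.

\smallskip
\noindent\textbf{Step 5: The first chaos.} By \eqref{e:cm}, $\|Q_1X\|$ is the supremum of $\E[\partial_hF(u)]$ over $\|h\|_\HH \le 1$. For such $h$, the H\"older and Sobolev inequalities and \eqref{e:b} give
\[ \E[\mathcal B(h)] \le Cr^d + Cr^{-2}\Big( \sum_{x \in \tilde B}\E[b_x]^{d/2} \Big)^{2/d} \le Cr^{-2}L^2 \]
for small $\eps$. By \eqref{e:derivs}, $\|Q_1X\|^2 \le Cr^{-2}L^{d+1}\log L$.

\smallskip
\noindent\textbf{Step 6: The higher chaoses.} Regard $K$ and $\mathcal B$ as symmetric matrices indexed by $\tilde B^+$, and write $u = K^{1/2}\zeta$ on this set, with $\zeta$ standard Gaussian. Let $\mathsf H$ be the Hessian of $\zeta \mapsto F(K^{1/2}\zeta)$. In $\E\|\mathsf H\|_\HS^2$, the squared norm of the $m$-th chaos of this function appears with weight $m(m-1)$. So there is an affine function $Y$ of $\zeta$ with $\|F(u)-Y\|^2 \le \E\|\mathsf H\|_\HS^2$. Since $Q_{\ge 2}\E[Y \,|\, f]=0$ and $X$ is a function of $f$,
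\begin{equation}\label{e:affine}
\|Q_{\ge2}X\| \le \big\|X-\E[Y \,|\, f]\big\| \le \|X-Y\| \le \|X-F(u)\| + \big(\E\|\mathsf H\|_\HS^2\big)^{1/2} .
\end{equation}

By \eqref{e:derivs} we have $-\mathsf M \le \mathsf H \le \mathsf M$, where $\mathsf M = C(\log L)K^{1/2}\mathcal BK^{1/2}$. Hence
\[ \|\mathsf M\|_\HS^2 - \|\mathsf H\|_\HS^2 = \tr\big((\mathsf M-\mathsf H)(\mathsf M+\mathsf H)\big) \ge 0 . \]
Splitting $\mathcal B$ into its $d$ gradient parts and its remaining part, we obtain
\[ \|\mathsf H\|_\HS^2 \le C(\log L)^2\sum_{x,y \in \tilde B}b_xb_y\Big( \sum_{i=1}^d\Cov[\nabla_iu(x),\nabla_iu(y)]^2 + r^{-4}K(x-y)^2 \Big) . \]
The spectral density of $\nabla_iu$ is at most $2d\hat\Delta\hat K = 2d\lambda/(\lambda+\hat\Delta)$. By Parseval's identity,
\[ \sum_y\Cov[\nabla_iu(0),\nabla_iu(y)]^2 \le C\int_{[-\pi,\pi]^d}\frac{\lambda^2}{(\lambda+\hat\Delta)^2} \le C\lambda\int_{[-\pi,\pi]^d}\frac{1}{\hat\Delta} \le Cr^{-2} . \]
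By \eqref{e:green}, $\sum_{y \in \Lambda_{3L}}K(y)^2 \le CL^{\max\{d,4\}-d}\log L$. Using $2b_xb_y \le b_x^2+b_y^2$ and \eqref{e:b}, we conclude that
\[ \E\|\mathsf H\|_\HS^2 \le Cr^{-2}L^{\max\{d,4\}}(\log L)^3 . \]
With \eqref{e:smooth}, \eqref{e:affine} and Step 5, this proves \eqref{e:block1} with $\eta=\eps/2$.
\end{proof}

\section{On the regularity of the cluster density}\label{s:mu}

From now on $\eta$ is the exponent in Proposition \ref{p:block}. Let $a_k(\ell) = 2^{-kd}\,\E[X_{B,B}]$ for $B \in \DD_k$; by stationarity this does not depend on $B$. By \eqref{e:block2} and \eqref{e:crude}, with $L=2^k$,
\begin{equation}\label{e:ak}
|a_k'| \le CL^{-1/2-\eta}, \qquad |a_k''| \le CL^{-\eta}, \qquad |a_k'''| \le CL^{2d} .
\end{equation}

\begin{proposition}\label{p:mu}
For every $d \ge 3$, the function $\mu$ is twice differentiable on $\R$, and $\mu''$ is locally H\"older continuous. Moreover $\mu^{(m)} = \sum_{k \ge 0}a_k^{(m)}$ for $m = 0,1,2$.
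\end{proposition}

\begin{proof}
By telescoping, $\sum_{k \le j}a_k = 2^{-jd}\,\E[N([0,2^j)^d)]$. This converges to $\mu$ by \eqref{e:lln}, stationarity, and the monotonicity of $N(D)$ in $D$. By \eqref{e:ak} the series of first and second derivatives converge uniformly on $[-\ell_0,\ell_0]$, so we may differentiate term by term. On this interval
\[ |\mu''(\ell)-\mu''(\ell')| \le C\sum_{k \ge 0}\min\big\{2^{-\eta k}, 2^{2dk}|\ell-\ell'|\big\} \le C|\ell-\ell'|^c . \]
Since $\ell_0$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of the main results}\label{s:main}

By stationarity $N_R(\ell)$ has the law of $N(D)$, where $D = [0,n)^d$ and $n = 2R-1$. We work with this cube throughout the section.

\subsection{A uniform lower bound on the variance}
For a fixed level the next bound is \cite[Proposition 5.1]{mm25}. We need it uniformly in $|\ell| \le \ell_0$, and give a short proof.

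\begin{lemma}\label{l:lower}
We have $\Var[N(D)] \ge cn^d$.
\end{lemma}

\begin{proof}
Condition on $f$ outside $D_0 = D \cap 3\Z^d$. The variables $f(x)$, $x \in D_0$, become independent Gaussians with means $\mathsf Pf(x)$ and variance $1$. Call $x \in D_0$ \textit{good} if $\ell-1<f<\ell$ on $(x+\Lambda_1)\setminus\{x\}$. This is determined by the conditioning, and has probability at least $c$. Moving $f(x)$ from below $\ell$ to above $\ell$ at a good site creates the cluster $\{x\}$. It does not disconnect the cluster that contained $x$, nor change whether that cluster lies in $D$. Thus $N(D)$ is the sum of $\sum_{x \text{ good}}\id_{f(x)>\ell}$ and a conditionally independent variable. Each indicator has conditional variance at least $c$, and the claim follows.
\end{proof}

\subsection{Summing over scales}
For $B \in \DD_k$ define
\[ Y_B = X_{B,D}-\E[X_{B,D}] + a_k'H_1(B \cap D) - \tfrac12a_k''H_2(B \cap D), \qquad \Theta_k = \sum_{B \in \DD_k}Y_B . \]
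If $2^k \ge 2n$ then $X_{B,D}=0$. By telescoping and Proposition \ref{p:mu},
\begin{equation}\label{e:decomp}
N(D)-\E[N(D)] + \mu'H_1(D) - \tfrac12\mu''H_2(D) = \sum_{k \ge 0}\Theta_k .
\end{equation}

\begin{lemma}\label{l:scales}
We have $\sum_{k \ge 0}\|\Theta_k\| \le Cn^{(d+1-\eta)/2}$. If $d \ge 4$, then also $\|Q_{\ge2}\Theta_k\|^2 \le Cn^d2^{-\eta k}$ for every $k \ge 0$.
\end{lemma}

\begin{proof}
By \eqref{e:green}, if $A$ is contained in a cube of side $s$ then
\begin{equation}\label{e:H}
\|H_1(A)\|^2 \le Cs^{d+2}, \qquad \|H_2(A)\|^2 \le Cs^{\max\{d,4\}}\log(2s) .
\end{equation}
Let $L=2^k$, and suppose first that $L<2n$. By \eqref{e:ak} and \eqref{e:H}, $Y_B$ satisfies the bounds \eqref{e:block1}. Only cubes in $[0,JL)^d$ contribute, where $J = \lceil n/L\rceil \le 3n/L$.

If $B \subset D$, then $\E[X_{B,D}(f+t)] = L^da_k(\ell-t)$, so $Q_1Y_B$ and $Q_2Y_B$ have mass zero. The other cubes that meet $D$ all meet $\partial[0,JL)^d$. We apply the two parts of Lemma \ref{l:sums} to these two families, treating $Q_1Y_B$ and $Q_{\ge2}Y_B$ separately. This gives
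\[ \|\Theta_k\|^2 \le Cn^dL^{1-\eta}\log(6n/L), \qquad\text{and}\qquad \|Q_{\ge2}\Theta_k\|^2 \le Cn^dL^{-\eta} \quad \text{if } d \ge 4 . \]
If $L \ge 2n$ then $\Theta_k = a_k'H_1(D)-\frac12a_k''H_2(D)$, so by \eqref{e:ak} and \eqref{e:H},
\[ \|Q_1\Theta_k\|^2 \le Cn^{d+1}L^{-\eta}, \qquad \|Q_{\ge2}\Theta_k\|^2 \le Cn^{\max\{d,4\}}L^{-\eta} . \]
Summing the square roots over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:three}, \ref{t:exp} and \ref{t:var}]
Equation \eqref{e:decomp} and Lemma \ref{l:scales} give Theorem \ref{t:exp} with $H_m(\Lambda_{R-1})$ in place of $H_m(\Lambda_R)$. The difference $H_m(\partial\Lambda_R)$ has variance $O(R^d)$ by \eqref{e:green}, so Theorem \ref{t:exp} follows.

We have $\|H_1(\Lambda_R)\|^2 \sim \beta_{d,1}R^{d+2}$ and $\|H_2(\Lambda_R)\|^2 = o(R^{d+2})$. So if $\mu'(\ell) \neq 0$, then $N_R(\ell)-\E[N_R(\ell)]$ equals the Gaussian variable $-\mu'(\ell)H_1(\Lambda_R)$ up to an error of smaller order in $L^2$. If $d=3$ and $\mu'(\ell) = 0 \neq \mu''(\ell)$, it equals $\frac12\mu''(\ell)H_2(\Lambda_R)$ up to an error of variance $O(R^{4-\eta})$, while $\|H_2(\Lambda_R)\|^2 \sim 2\beta_{3,2}R^4$. This proves Theorem \ref{t:three} and the first two items of Theorem \ref{t:var}. The third item follows from Theorem \ref{t:exp}, \eqref{e:H} and Lemma \ref{l:lower}.
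\end{proof}

\subsection{Normal approximation}
We use the Malliavin--Stein method, along the lines of the second order Poincar\'e inequalities of \cite{cha09,npr09}. Choosing an orthonormal basis of $\HH(D^+)$, we view functions of $f|_{D^+}$ as functions of a standard Gaussian vector. We write $\mathsf D$ and $\mathsf D^2$ for the gradient and Hessian in these coordinates, and $P_t = \sum_me^{-mt}Q_m$ for the Ornstein--Uhlenbeck semigroup. By Mehler's formula, $P_tY$ is the conditional expectation given $f$ of $Y(e^{-t}f+\sqrt{1-e^{-2t}}f')$, where $f'$ is an independent copy of $f$.

Let $F \neq 0$ be centred and smooth with bounded Hessian, and put $\hat F = \int_0^\infty P_tF\,dt$ and $\Gamma = \langle\mathsf DF,\mathsf D\hat F\rangle$. Then $d_W(F/\|F\|,Z) \le \|F\|^{-2}\Var[\Gamma]^{1/2}$ by \cite[Theorem 5.1.3]{np12}. Applying the Gaussian Poincar\'e inequality to $\Gamma$ gives
\begin{equation}\label{e:stein}
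d_W\big(F/\|F\|,Z\big) \le \|F\|^{-2}\,\big\| \mathsf D^2F\,\mathsf D\hat F + \mathsf D^2\hat F\,\mathsf DF \big\| .
\end{equation}
We also use the commutation relations
\begin{equation}\label{e:commute}
\mathsf D\hat F = \int_0^\infty e^{-t}P_t\mathsf DF\,dt, \qquad \mathsf D^2\hat F = \int_0^\infty e^{-2t}P_t\mathsf D^2F\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Let $d \ge 4$, $N = N(D)$ and $\sigma^2 = \Var[N]$. We may assume that $n$ is large. By Lemmas \ref{l:lower} and \ref{l:scales}, and by applying $Q_{\ge2}$ to \eqref{e:decomp},
\begin{equation}\label{e:sigma}
n^{d/2} \le C\sigma \qquad\text{and}\qquad |\mu''|\,\|H_2(D)\| \le C\sigma .
\end{equation}
Choose $k$ so that $L=2^k$ lies in $(n^\eps/2,n^\eps]$, where $\eps>0$ is a small constant. Exponents $C$ in the powers $L^C$ below do not depend on $\eps$.

\smallskip
\noindent\textbf{Step 1: Reduction to smooth local terms.} For $B \in \DD_k$, let $\Psi_B$ be the sum of $Q_{\ge2}Y_{B'}$ over all dyadic cubes $B' \subseteq B$. Thus
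\[ \Psi_B = Q_{\ge2}N(B \cap D) - \tfrac12(a_0''+\dots+a_k'')H_2(B \cap D), \qquad \|\Psi_B\| \le CL^d , \]
and $Q_2\Psi_B$ has mass zero if $B \subset D$. Put $F_0 = Q_1N+\frac12\mu''H_2(D)$, so that $\|F_0\| \le C\sigma$. We discard the scales above $k$ using Lemma \ref{l:scales}, and the cubes $B \not\subset D$ using Lemma \ref{l:sums}(1). For small $\eps$ this gives
\begin{equation}\label{e:reduce}
\Big\| N-\E[N]-F_0-\sum_{B \subset D}\Psi_B \Big\| \le Cn^{d/2}\big( L^{-\eta/2}+L^dn^{-1/2} \big) \le C\sigma L^{-\eta/2} .
\end{equation}
Here and below, sums are over the cubes of $\DD_k$ contained in $D$.

Let $t = L^{-4d-4}$. At a given site, the two fields in Mehler's formula lie on opposite sides of $\ell$ with probability at most $C\sqrt t$. Hence $\|N(B)-P_tN(B)\| \le CL^{3d/2}t^{1/4}$, and the same bound holds for $\Psi_B-P_t\Psi_B$. By Lemma \ref{l:sums}(2), $\|\sum_B(\Psi_B-P_t\Psi_B)\| \le Cn^{d/2}L^{-1}$. Setting
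\[ \Phi = \sum_BP_t\Psi_B, \qquad F = F_0+\Phi , \]
we obtain $\|N-\E[N]-F\| \le C\sigma L^{-\eta/2}$. In particular $\sigma/2 \le \|F\| \le 2\sigma$, and
\begin{equation}\label{e:replace}
d_W\big( (N-\E[N])/\sigma,\, F/\|F\| \big) \le CL^{-\eta/2} .
\end{equation}

\smallskip
\noindent\textbf{Step 2: The Hessian of $\Phi$.} Let $\delta = (\E\|\mathsf D^2\Phi\|_\op^4)^{1/4}$. We claim that
\begin{equation}\label{e:delta}
\delta \le CL^Cn^{-1/3}\sigma .
\end{equation}
The mean $\E[\mathsf D^2\Phi]$ is twice the kernel of $Q_2\Phi$, so its operator norm is at most $CL^dn$ by Lemma \ref{l:sums}(2). Since $\Psi_B-N(B)$ is a polynomial of degree two,
\[ \mathsf D^2\Phi-\E[\mathsf D^2\Phi] = \sum_B\mathsf A_B, \qquad \mathsf A_B = \mathsf D^2P_tN(B)-\E[\mathsf D^2P_tN(B)] . \]
Each $\mathsf A_B$ is a symmetric operator on $\HH(B^+)$, a space of dimension $(L+2)^d$. Its entries in an orthonormal basis are centred functions of $f|_{B^+}$, bounded by $CL^d/t$ by Mehler's formula.

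Fix cubes $B_1,\dots,B_4$, and write $\gamma_{ij} = \gamma(B_i,B_j)$ as in Appendix \ref{a:cubes}. Expanding in these bases, $\tr(\mathsf A_{B_1}\cdots\mathsf A_{B_4})$ is a sum of $(L+2)^{8d}$ terms. Each is a product $\alpha_1\alpha_2\alpha_3\alpha_4$ of entries, times a deterministic factor of size at most $C\gamma_{12}\gamma_{23}\gamma_{34}\gamma_{41}$ by Lemma \ref{l:angles}(1). Now $G \ge \frac12I$, and $G(x-y) \le C\gamma_{ij}$ for $x \in B_i^+$ and $y \in B_j^+$. So inner products between unit vectors of $\HH(B_1^+)$ and $\HH(B_2^+ \cup B_3^+ \cup B_4^+)$ are at most $CL^d(\gamma_{12}+\gamma_{13}+\gamma_{14})$. We apply \eqref{e:geb} with $m=1$ to $\alpha_1$ and $\alpha_2\alpha_3\alpha_4$, and find
\[ \E\,\tr\Big[\Big(\sum_B\mathsf A_B\Big)^4\Big] \le CL^C\sum_{B_1,\dots,B_4}\gamma_{12}\gamma_{23}\gamma_{34}\gamma_{41}(\gamma_{12}+\gamma_{13}+\gamma_{14}) . \]
We have $\sum_{B_j}\gamma_{ij} \le Cn^2$. As $d \ge 4$, we also have $\sum_{B_j}\gamma_{ij}\gamma_{jl} \le C\log n$ by the Cauchy--Schwarz inequality. Sum in the order $B_4,B_3,B_2,B_1$ for the term with $\gamma_{12}$, symmetrically for $\gamma_{14}$, and in the order $B_2,B_4,B_3,B_1$ for $\gamma_{13}$. In each case the result is at most $Cn^{d+2}(\log n)^2$. Thus $\delta \le CL^Cn^{(d+2)/4}\sqrt{\log n}$. Since $(d+2)/4 \le (d-1)/2$, \eqref{e:delta} follows from \eqref{e:sigma}.

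\smallskip
\noindent\textbf{Step 3: The gradient of $F$.} By \eqref{e:reduce},
\[ \|\mathsf D\Phi\|^2 = \sum_m me^{-2mt}\Big\|Q_m\sum_B\Psi_B\Big\|^2 \le Ct^{-1}\sigma^2 . \]
The Gaussian Poincar\'e inequality for $|\mathsf D\Phi|^2$ gives $\|\mathsf D\Phi\|_{L^4}^4 \le \|\mathsf D\Phi\|^4+4\delta^2\|\mathsf D\Phi\|_{L^4}^2$, and so $\|\mathsf D\Phi\|_{L^4}^2 \le \|\mathsf D\Phi\|^2+4\delta^2$. The vector $\mathsf DF_0$ is Gaussian, so $\|\mathsf DF_0\|_{L^4} \le C\|\mathsf DF_0\| \le C\sigma$. Altogether $\|\mathsf DF\|_{L^4} \le CL^C\sigma$.

\smallskip
\noindent\textbf{Step 4: Conclusion.} The matrix $M = \mathsf D^2F_0$ is deterministic. Its non-zero eigenvalues are those of $\mu''\,(G(x-y))_{x,y \in D}$. By \eqref{e:green} and \eqref{e:sigma},
\[ \|M\|_\HS \le C\sigma, \qquad \|M\|_\op \le C|\mu''|n^2 \le \frac{C\sigma n^2}{\|H_2(D)\|} . \]
Substitute $\mathsf D^2F = M+\mathsf D^2\Phi$ and $\mathsf D^2\hat F = \frac12M+\mathsf D^2\hat\Phi$ into \eqref{e:stein}. By \eqref{e:commute} and the inequalities of Jensen and H\"older, the terms containing $\mathsf D^2\Phi$ and $\mathsf D^2\hat\Phi$ have total norm at most $2\delta\|\mathsf DF\|_{L^4}$. Since $\|\mathsf D\hat F\| \le \|F\|$, the terms $M\mathsf D\hat F$ and $M\mathsf DF_0$ have norm at most $C\|M\|_\op\sigma$. Finally $\E[\mathsf D\Phi]=0$ because $Q_1\Phi=0$, so the Gaussian Poincar\'e inequality gives $\|M\mathsf D\Phi\| \le \|M\|_\HS\,\delta$. Combining these bounds with \eqref{e:replace} and \eqref{e:delta},
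\[ d_W\big(\widetilde N_R(\ell),Z\big) \le C\Big( L^{-\eta/2} + L^Cn^{-1/3} + \frac{n^2}{\|H_2(D)\|} \Big) . \]
For small $\eps$ the first two terms are $O(n^{-c})$. It remains to note that $\|H_2(D)\|^2 = 2\sum_{x,y \in D}G(x-y)^2$ is at least $cn^d$, and at least $cn^4\log n$ if $d=4$.
\end{proof}

\appendix

\section{Sums of functionals over cubes}\label{a:cubes}

Fix $L=2^k$. For cubes $B = Lz+[0,L)^d$ and $B' = Lz'+[0,L)^d$ in $\DD_k$, put $\gamma(B,B') = (1+|z-z'|)^{2-d}$. Let $\Pi_B$ be the orthogonal projection of $\HH$ onto $\HH(B^+)$. Let $\Pi_B^0$ be the projection onto the subspace of those $G\nu \in \HH(B^+)$ with $\sum_x\nu(x)=0$.

\begin{lemma}\label{l:angles}
The following hold uniformly in $k$.
\begin{enumerate}
\item $\|\Pi_B\Pi_{B'}\|_\op \le C\gamma(B,B')$ for all $B,B' \in \DD_k$.
\item $\sum_{B \in \DD_k}\|\Pi_B^0h\|_\HH^2 \le C\|h\|_\HH^2$ for all $h \in \HH$.
\end{enumerate}
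\end{lemma}

\begin{proof}
Let $\chi_B = (1-d_\infty(\cdot,B^+)/L)_+$.

\textbf{(1).} We may assume that $j = |z-z'|$ is large. Put $\psi(x,y) = \chi_B(x)G(x-y)\chi_{B'}(y)$. For $\nu$ and $\nu'$ supported on $B^+$ and $B'^+$,
\[ \langle G\nu,G\nu'\rangle_\HH = \sum_{x,y}\nu(x)\nu'(y)\psi(x,y) = \langle G\nu\otimes G\nu',\psi\rangle_{\HH\otimes\HH} . \]
By \eqref{e:green}, $|\nabla_x\nabla_y\psi| \le CL^{-2}(jL)^{2-d}$, and this function is supported on $CL^{2d}$ pairs. Hence $\|\psi\|_{\HH\otimes\HH} \le Cj^{2-d}$.

\textbf{(2).} Let $B^*$ be the cube of side $5L$ concentric with $B$, and let $\bar h$ be the average of $h$ over $B^*$. If $\nu$ is supported on $B^+$ and has sum zero, then $\langle\nu,h\rangle = \langle\nu,\chi_B(h-\bar h)\rangle$. By the discrete Poincar\'e inequality on $B^*$,
\[ \|\Pi_B^0h\|_\HH^2 \le \|\chi_B(h-\bar h)\|_\HH^2 \le C\sum_{x \in B^*}\big( |\nabla h(x)|^2+L^{-2}(h(x)-\bar h)^2 \big) \le C\sum_{x \in B^*}|\nabla h(x)|^2 . \]
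Each site lies in $5^d$ of the cubes $B^*$, so summing over $B$ gives the claim.
\end{proof}

\begin{lemma}\label{l:sums}
Let $J \ge 1$ be an integer, and let $\mathcal S$ be a set of cubes of $\DD_k$ contained in $[0,JL)^d$. For $B \in \mathcal S$ let $Y_B$ be a centred function of $f|_{B^+}$ with $\|Y_B\| \le 1$, and put $Y = \sum_{B \in \mathcal S}Y_B$.
\begin{enumerate}
\item Suppose that every $B \in \mathcal S$ meets $\partial[0,JL)^d$. Then $\|Y\|^2 \le CJ^d$. If $d \ge 4$, then also $\|Q_{\ge2}Y\|^2 \le CJ^{d-1}$.
\item Suppose that every $Q_1Y_B$ and $Q_2Y_B$ has mass zero. Then $\|Y\|^2 \le CJ^d$ if $d \ge 4$, and $\|Y\|^2 \le CJ^3\log(2J)$ if $d=3$. Moreover the kernel of $Q_2Y$, viewed as an operator on $\HH$, has norm at most $CJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:geb} and Lemma \ref{l:angles}(1),
\begin{equation}\label{e:gammasum}
\|Q_{\ge m}Y\|^2 \le C\sum_{B,B' \in \mathcal S}\gamma(B,B')^m, \qquad m=1,2,3 .
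\end{equation}

\textbf{(1).} The cubes lie in $2d$ layers of dimension $d-1$. Hence $|\mathcal S| \le CJ^{d-1}$ and $\sum_{B'}\gamma(B,B') \le CJ$, and if $d \ge 4$ then $\sum_{B'}\gamma(B,B')^2 \le C$. Now use \eqref{e:gammasum}.

\textbf{(2).} For $Q_{\ge3}Y$ the stated bound follows from \eqref{e:gammasum}. By duality, Lemma \ref{l:angles}(2) gives
\begin{equation}\label{e:bessel}
\Big\|\sum_B\Pi_B^0v_B\Big\|_\HH^2 \le C\sum_B\|v_B\|_\HH^2, \qquad v_B \in \HH .
\end{equation}
The kernel of $Q_1Y_B$ lies in the range of $\Pi_B^0$, so $\|Q_1Y\|^2 \le CJ^d$.

View the kernel $\psi_B$ of $Q_2Y_B$ as a symmetric operator, with $\|\psi_B\|_\HS \le 1$. The range of $\Pi_B-\Pi_B^0$ is the line spanned by $\Pi_B\chi_B$. So the vanishing of the mass means that $(\Pi_B-\Pi_B^0)\psi_B(\Pi_B-\Pi_B^0)=0$, that is,
\[ \psi_B = \Pi_B^0\psi_B + (\Pi_B-\Pi_B^0)\psi_B\Pi_B^0 . \]
Apply \eqref{e:bessel} column by column to the first summand and to the adjoint of the second. This gives $\|\sum_B\psi_B\|_\HS^2 \le CJ^d$, which bounds $Q_2Y$.

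Finally, by Lemma \ref{l:angles}(1) the summation map $\bigoplus_{B \in \mathcal S}\HH(B^+) \to \HH$ has squared norm at most $C\max_B\sum_{B'}\gamma(B,B') \le CJ^2$. Passing to the adjoint, $\sum_{B \in \mathcal S}\|\Pi_Bh\|_\HH^2 \le CJ^2\|h\|_\HH^2$. With Lemma \ref{l:angles}(2), we conclude that
\[ \Big|\sum_B\langle h,\psi_Bh\rangle_\HH\Big| \le 2\sum_B\|\Pi_B^0h\|_\HH\|\Pi_Bh\|_\HH \le CJ\|h\|_\HH^2 . \qedhere \]
\end{proof}

\end{document}
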